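# Designing Generalized Synchrony with Restricted Coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** A slave system can be driven onto any prescribed graph over its master if an arbitrary term may be added to each of its equations. We remove this assumption: the coupling may be bounded, may enter nonlinearly, and may act in only a few directions. For a master without equilibria, we prove that every design whose velocities lie in the interior of an explicit convex set can be reproduced exactly, up to a smooth change of slave variables arbitrarily close to the identity. The coupling is smooth and uses neither a clock nor auxiliary variables. At regular points the convex condition is necessary up to its boundary, and the coupling amplitude has the optimal order. For bracket-generating slaves we also give a necessary and sufficient condition when the master has hyperbolic equilibria. We apply the results to a single scalar coupling channel, to Lorenz oscillators, and to swarms of constant-speed drones.

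## 1 Introduction

Chaos synchronization [1] and nonlinear control meet in the problem of designing generalized synchronization (GS) [2]. Here one looks for a coupling under which two systems settle onto a chosen relation $y=\Phi(x)$. Several constructions are available [3, 4, 5]. Juneja et al. [6] make the coupled flow tangent to the target manifold, add a stabilizing term, and implement the result in circuits and drones. Recent adaptive and data-driven designs also act on every equation of the slave [7].

The general master–slave formula of [6] needs this freedom. If the slave has fewer inputs than variables, the tangency condition, which is the regulator equation of control theory [8], is overdetermined. For most $\Phi$ it then has no solution.

In this paper we show that tangency can be replaced by an open condition: the required velocity need only be available *on average*. The motion of the master, which may be chaotic, supplies the oscillations needed for the averaging. The outcome is an exactly invariant, smooth, attracting manifold as close to the target as we please. In fact the whole phase portrait of the fully actuated design is recovered.

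Oscillating inputs have a long history. The relaxation theorem [9] and the method of Sussmann and Liu [10] approximate trajectories over finite times. Coron [11] overcame Brockett's obstruction [12] by time-periodic feedback. For tracking infeasible curves, the closest results are those of Morin and Samson [13], who add controller variables, and of Grushkovskaya and Zuyev [14], who use sampled time-periodic feedback to reach a neighbourhood of the curve; see [15] for recent work with brackets of any order. Agrachev and Caponigro [16] realize diffeomorphisms exactly by time-dependent feedback in driftless systems. As far as we know, none of these methods gives an invariant manifold, or a conjugacy, by static coupling to a general master.

We borrow three ideas. Loops with a prescribed mean come from convex integration [17]. Returning loops inserted to gain controllability come from [11], and a related device is used for horizontal curves in [18]. Our lower bound adapts the privileged coordinates used in [19], where the error is measured in the sub-Riemannian rather than the Euclidean distance.

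Section 2 states the results and constructs the coupling. Section 3 gives applications, Section 4 treats swarms, and Section 5 contains a discussion and summary. The supporting proofs are in the appendices.

## 2 Control near a desired submanifold

### 2.1 Setting and results

All data are smooth. The master and slave are

$$
\dot x=F(x),\qquad \dot y=G(y,v)+B(y)u,\qquad x\in\mathbb R^m,\ y\in\mathbb R^n. \tag{1}
$$

The master has flow $\phi_t$ and moves in a compact forward-invariant set $K$. The input $v$ ranges over a compact connected manifold $\mathcal P$, which may have boundary or be a single point. The input $u\in\mathbb R^k$, $k\ge0$, is unrestricted, and $b_1,\dots,b_k$ are the columns of $B$. A *coupling* is a pair of smooth functions $v(x,y)$, $u(x,y)$, defined for $x$ near $K$. The master–slave setting of [6] is the case in which $\mathcal P$ is a point and $B=I$.

Give each $b_i$ *height* $0$. Give a Lie bracket $[X,Y]$ height one more than the larger of the heights of $X$ and $Y$. Let $\mathcal E_d(y)$ be the span at $y$ of the brackets of height at most $d\le\infty$, and put

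$$
\mathcal C_d(y)=\operatorname{conv}G(y,\mathcal P)+\mathcal E_d(y). \tag{2}
$$

The design that we would use with full actuation is called the *model*:

$$
\dot x=F(x),\qquad \dot z=V(x,z). \tag{3}
$$

**Theorem 1.** Let $\mathcal M\subset K\times\mathbb R^n$ be compact and forward invariant for the model. Suppose that, for some finite $d$,

$$
V(x,z)\in\operatorname{int}\mathcal C_d(z)\quad\text{on }\mathcal M. \tag{4}
$$

Assume one of the following.

(a) $F$ has no zero in $K$.

(b) $\mathcal P$ is a point, the zeros of $F$ in $K$ are hyperbolic, and for $x$ near them $V=G+Bu_0$ with $u_0(x,z)$ smooth.

Then there is a constant $C$ such that, for every small $\delta>0$, there are a coupling and a smooth family of diffeomorphisms $\psi_x$ of $\mathbb R^n$ with

$$
|\psi_x(z)-z|+\|D\psi_x(z)-I\|\le C\delta,\qquad |u|\le C\delta^{-d},
$$

and with the following property. For every solution $(x,z)$ of the model in $\mathcal M$, the pair $(x,\psi_x(z))$ solves the coupled system (1).

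No stability is assumed of the model. The master and the time variable are left unchanged.

Condition (4) is open. Indeed, it places $V$ inside a simplex whose vertices are built from finitely many vectors $G(z,v_j)$ and brackets, and these vertices move continuously.

For a smooth map $\Phi$, write $\dot\Phi=D\Phi\,F$ for the velocity it requires of the slave.

**Theorem 2.**

(i) Suppose that $F\neq0$ and $\dot\Phi(x)\in\operatorname{int}\mathcal C_d(\Phi(x))$ on $K$, with $d$ finite, and let $\lambda>0$. There are $r,C>0$ such that, for every small $\delta$, there are a coupling with $|u|\le C\delta^{-d}$ and a smooth map $\Phi_\delta$ with $|\Phi_\delta-\Phi|\le C\delta$ for which

$$
|y(t)-\Phi_\delta(x(t))|\le(1+C\delta)\,e^{-\lambda t}\,|y(0)-\Phi_\delta(x(0))| \tag{5}
$$

whenever $x(0)\in K$ and $|y(0)-\Phi(x(0))|\le r$. If $\mathcal E_d\equiv\mathbb R^n$, then $r$ may be prescribed arbitrarily.

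(ii) Let $x_0\in K$ and $y_0=\Phi(x_0)$. Consider couplings that have an invariant graph within $\delta$ of $\Phi$ on $K$, with $\delta$ small.

- If $\mathcal E_\infty$ has constant dimension near $y_0$ and $\dot\Phi(x_0)\notin\mathcal C_\infty(y_0)$, no such coupling exists.
- If $d\ge1$, the spaces $\mathcal E_0,\dots,\mathcal E_{d-1}$ have constant dimension near $y_0$, and $\dot\Phi(x_0)\notin\mathcal C_{d-1}(y_0)$, then every such coupling has $\sup|u|\ge c\,\delta^{-d}$, with $c>0$ independent of $\delta$.

The dimension conditions in (ii) hold on an open dense set of points $y_0$. Part (ii) is proved in Appendix B.

*Proof of (i).* Apply Theorem 1 to the master–slave design of [6],

$$
V(x,z)=\dot\Phi(x)-\lambda\,(z-\Phi(x)),
$$

on the tube $\mathcal M=\{x\in K,\ |z-\Phi(x)|\le2r\}$. Condition (4) holds for small $r$ by openness, and for all $r$ if $\mathcal E_d\equiv\mathbb R^n$. Put $\Phi_\delta(x)=\psi_x(\Phi(x))$. Both $\psi_x$ and its inverse have Lipschitz constant $1+O(\delta)$, which gives Eq. (5). ∎

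Call a smooth map *realizable* if some coupling makes its graph over $K$ invariant and locally exponentially attracting, as in Eq. (5) but with any constants. Call $\Phi$ *designable* if it is a uniform limit on $K$ of realizable maps.

When $\mathcal P$ is a point, let $\mathcal S$ be the set of $y$ for which some constant $u$ makes $y$ an equilibrium of the slave with stabilizable linearization.

**Theorem 3.** Suppose that $\mathcal P$ is a point, that $\mathcal E_d\equiv\mathbb R^n$ for some finite $d$, and that the equilibria of the master in $K$ are hyperbolic. A continuous map $\Phi$ is designable if and only if $\Phi(e)\in\overline{\mathcal S}$ for each such equilibrium $e$.

The proof is in Appendix C.

### 2.2 Ingredients

It suffices to treat $\delta=1/N$ with $N$ a large integer.

**Cut-offs.** Choose a smooth $\eta(x,y)\ge0$ that vanishes near $\mathcal M$, vanishes only where (4) holds, and equals $1$ outside a compact set. Multiply $G$, $B$ and $V$ by a cut-off in $y$ that equals $1$ on a large ball. Give the slave a fictitious extra term $\eta h$, where $h\in\mathbb R^n$ is a new input.

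The trajectories in Theorem 1 stay within $C\delta$ of $\mathcal M$, so they never feel these changes. In case (b), extend $u_0$ to a compactly supported function and absorb $Bu_0$ into $G$, which then depends on $x$ as well. We work over a small compact neighbourhood $K'$ of $K$, which in case (a) contains no zero of $F$.

**Notation.** The statement $f=O(\delta^\alpha)$ means that $f$ and each of its derivatives in $y$, and in the parameters $a,p$ introduced below, is bounded by a constant times $\delta^\alpha$. *No derivative in $x$ or $t$ is included.*

For small $\delta$, a map $\mathrm{id}+O(\delta)$ is a diffeomorphism of $\mathbb R^n$ whose inverse has the same form. For slave fields $W(x,y)$ and $W'(x,y)$, write $W\sim W'$ if a smooth family $\psi_x=\mathrm{id}+O(\delta)$ carries the solutions of $W$ to those of $W'$. This relation survives a bounded number of compositions.

**Boxes.** A *box* is a set $\{\phi_t\xi:\xi\in D,\ t\in I\}$, where $D$ is an $(m-1)$-disc transverse to $F$ and $(\xi,t)$ are coordinates on the set. For each $\xi$, a slave field $W$ has flow maps $\mathcal T^W_{t,t'}$ from time $t'$ to time $t$. The map across all of $I$ is its *passage map*. We use the following principle repeatedly.

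> **(P)** Suppose $W$ and $W'$ differ only over a compact subset of the interior of a box, have equal passage maps, and have flow maps $\mathrm{id}+O(\delta)$ in the box. Then $W\sim W'$.

To see this, let $t_0$ be the entry time and set $\psi_{\phi_t\xi}=\mathcal T^{W'}_{t,t_0}\circ(\mathcal T^W_{t,t_0})^{-1}$. This is the identity near the whole boundary of the box, so it extends by the identity outside. Disjoint boxes can be treated simultaneously.

The next three lemmas are proved in Appendix A. The first replaces a global clock, which a chaotic master need not have.

**Lemma 1.** There are an arbitrarily small open neighbourhood $\mathcal O$ of the equilibria in $K$, empty in case (a), and constants $T,\ell,\nu$ with the following property. For small $\delta$ there are finitely many boxes $Z_j$ near $K$, over discs $D_j$ of radius $3\delta$ and times $|t|\le T\delta$, such that:

1. each $Z_j$ meets fewer than $\nu$ of the others;
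2. the interiors of the inner boxes $Z_j'$, over the concentric discs $D_j'$ of radius $2\delta$, cover $K\setminus\mathcal O$;
3. there are intervals $I_j\subset(-T\delta,T\delta)$ of length $\ell\delta$ such that the *slabs* $S_j=\{\phi_t\xi:\xi\in D_j,\ t\in I_j\}$ are disjoint from one another and from $\mathcal O$.

Write $S_j'=S_j\cap Z_j'$. Let $\mathbf X(y)$ be the matrix whose $q$ columns are the brackets of height at most $d$.

**Lemma 2.** On an interval $I$ of length $\ell\delta$ there is a smooth input $U(t;a)$, $a\in\mathbb R^q$, that vanishes near the ends of $I$. For $a$ in any bounded set, $U=O(\delta^{-d})$, and the flow $\mathsf w_t(a)$ of $\dot y=BU$ satisfies

$$
\mathsf w_t(a)=\mathrm{id}+O(\delta),\qquad \mathsf w_{\rm end}(a)=\mathrm{id}+\delta\,\mathbf Xa+O(\delta^2).
$$

For $0\le\chi\le1$, the flow of $\chi BU(t;0)$ is $\mathrm{id}+O(\delta)$ and ends exactly at the identity.

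Now add a field $W(t,y)=O(1)$ to $BU$ and substitute $y=\mathsf w_t(a)(\zeta)$. Then $\dot\zeta=W(t,\zeta)+O(\delta)$. Hence the flow of $BU+W$ is $\mathrm{id}+O(\delta)$, and its passage map is

$$
y\mapsto y+\int_IW(t,y)\,dt+\delta\,\mathbf X(y)a+O(\delta^2). \tag{6}
$$

**Lemma 3.** In case (a) there are a smooth function $g(x)$ and numbers $\varepsilon(M)$, tending to $0$ as $M\to\infty$, such that

$$
\Big|\int_If\big(Mg(\phi_tx),t\big)\,dt\Big|\le\varepsilon(M)\,\|f\|_{C^1}.
$$

This holds for all $x\in K'$, all intervals $I\subset[-1,1]$, and all $f(\theta,t)$ that have period $1$ and mean zero in $\theta$.

### 2.3 Construction of the coupling

We now prove Theorem 1.

**Step 1: representing the model as an average.** By openness and compactness, finitely many values $v_1,\dots,v_J$ suffice for (4) on $\{\eta=0\}$. They still suffice if each $G(\cdot,v_j)$ is replaced by a uniformly close field $G_j$.

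Take a smooth loop $c:\mathbb R/\mathbb Z\to\mathcal P$ through all the $v_j$. Take positive smooth probability densities $\kappa_j$ concentrated where $c$ is near $v_j$, and set

$$
G_j(y)=\int_0^1G(y,c(s))\,\kappa_j(s)\,ds.
$$

For a probability vector $\mu$, let $\sigma_\mu(s)=\int_0^s\sum_j\mu_j\kappa_j$ and $\pi(\theta,\mu)=c(\sigma_\mu^{-1}(\theta))$. Then $\pi$ is smooth and has period $1$ in $\theta$. A change of variables gives

$$
\int_0^1G(y,\pi(\theta,\mu))\,d\theta=\sum_j\mu_jG_j(y).
$$

At every $(x,y)$, the vector $V$ lies in the interior of the image of the affine map

$$
(\mu,h,a)\mapsto\sum_j\mu_jG_j+\eta h+\mathbf Xa .
$$

The linear part of this map is therefore onto, and has a smooth right inverse $(\mathsf r_1,\mathsf r_2,\mathsf r_3)(x,y)$. Also, $V$ has a preimage with all $\mu_j>0$.

The right inverse extends each such preimage to nearby points. A partition of unity then gives a smooth preimage $(\mu^0,h^0,a^0)(x,y)$, which we take constant for large $y$. In case (b) we take $h^0=0$ and $a^0=0$ for $x\in\mathcal O$.

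Choose $M$ with $\varepsilon(M)\le\delta^3$. For $p\in\mathbb R^n$ in a small fixed ball, define

$$
A(x,y,p)=G\big(y,\pi(Mg(x),\mu^0+\mathsf r_1p)\big)+\eta\,(h^0+\mathsf r_2p).
$$

Let $\bar A$ be the same expression averaged over the phase $Mg(x)$. In case (b) there is no phase and $\bar A=A$. Writing $A_0,\bar A_0$ for the values at $p=0$, we have $A=O(1)$ and

$$
\bar A_0+\mathbf Xa^0=V,\qquad \bar A(p)-\bar A_0+\mathbf X\mathsf r_3p=p. \tag{7}
$$

Put $Q=A_0-\bar A_0$ and $H(x,y)=\int_0^1(1-s)\,Q(\phi_{-s}x,y)\,ds$. The derivative of $H$ along $F$ is

$$
Q(x,y)-\int_0^1Q(\phi_{-s}x,y)\,ds.
$$

By Lemma 3, both $H$ and the last integral are $O(\delta^3)$. The substitution $y=z+H(x,z)$ therefore gives

$$
V\sim V_1=A_0+\mathbf Xa^0+O(\delta).
$$

In case (b), $V_1=V$.

**Step 2: inserting returning loops.** Choose cut-offs $\chi_j(\xi)$ that equal $1$ on $D_j'$ and are supported in the interior of $D_j$. Put $\bar u=\chi_j(\xi)U(t;0)$ on $S_j$, and $\bar u=0$ outside the slabs.

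For $x=\phi_t\xi\in S_j$, let $L_x$ be the flow of $B\bar u$ from the start of $I_j$ to time $t$. By Lemma 2, $L_x$ is the identity near the boundary of $S_j$. It thus extends to a smooth family $L=\mathrm{id}+O(\delta)$.

The substitution $y=L_x(z)$ turns any field $W$ into $B\bar u+L_*W$, where $L_*$ is the push-forward. Let $\tilde A$ be defined by $L_*\tilde A=A_0$. Then

$$
R:=V_1-\tilde A=\mathbf Xa^0+O(\delta),
$$

and $R=0$ for $x\in\mathcal O$.

**Step 3: moving the discrepancy into the slabs.** Choose functions $\rho_j(x)\in[0,1]$, supported in the interior of $Z_j'$, whose sum is $1$ on $K\setminus\mathcal O$. Then

$$
V_1=\tilde A+R_0+\sum_jR_j,\qquad R_j=\rho_jR,
$$

where $R_0=0$ for $x\in K$.

Split the boxes into $\nu$ classes of pairwise disjoint boxes, and process the classes in turn. In a box $Z_j$ of the current class, write the current field as $W+R_j$, with $W=O(1)$.

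Let $\tau(t)$ increase smoothly from $-T\delta$ to $T\delta$. Take it constant outside a compact subinterval of the interior of $I_j$, with $\tau'$ bounded independently of $\delta$. Replace $R_j$ by

$$
R_j'(\xi,t)=\tau'(t)\,\big(\mathcal T^W_{t,\tau(t)}\big)_*R_j(\xi,\tau(t)).
$$

In the variable $\zeta=(\mathcal T^W_{t,-T\delta})^{-1}y$, suppose the old equation reads $\dot\zeta=\hat R(t,\zeta)$. The new one then reads $\dot\zeta=\tau'(t)\hat R(\tau(t),\zeta)$. The two differ by a reparametrization of time, so their passage maps agree and (P) applies.

Since $\mathcal T^W=\mathrm{id}+O(\delta)$, we have $R_j'=\mathbf Xa_j'+O(\delta)$, where

$$
a_j'(\xi,t,y)=\tau'(t)\,(\rho_ja^0)(\phi_{\tau(t)}\xi,y)=O(1).
$$

Both $R_j'$ and $a_j'$ are supported over the interior of $S_j'$. After the $\nu$ rounds we apply $L$ and obtain

$$
V\sim V_2=A_0+L_*R_0+B\bar u+\sum_jL_*R_j'. \tag{8}
$$

**Step 4: absorbing the discrepancy exactly.** Fix a slab $S_j'$, and let $P_\xi$ be the passage map of $V_2$ across it. By Eq. (6),

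$$
P_\xi(y)=y+\int_{I_j}(A_0+L_*R_0)\,dt+\delta\,\mathbf X(y)\,\hat a(\xi,y)+O(\delta^2),
$$

where $\hat a=\delta^{-1}\int_{I_j}a_j'\,dt=O(1)$.

Choose a bump $\beta(t)$ inside $I_j$ with integral $\delta$, such that $\beta$ and $\delta\beta'$ are bounded independently of $\delta$. For fixed parameters $p$ and $a$, consider the field

$$
A(\phi_t\xi,y,\beta(t)p)+L_*R_0+BU(t;a). \tag{9}
$$

Let $E_\xi(y,p)$ be the endpoint of its solution starting from $y$, when $a=\hat a(\xi,y)+\mathsf r_3(\xi,y)p$.

Apply Lemma 3 to integrands of $C^1$ norm at most a constant times $1/\delta$, and then use Eq. (7). Since $\phi_t\xi$ is within a constant times $\delta$ of $\xi$, this gives

$$
\int_{I_j}\big[A(\phi_t\xi,y,\beta(t)p)-A_0\big]\,dt=\delta\,\big(p-\mathbf X(y)\,\mathsf r_3(\xi,y)p\big)+O(\delta^2).
$$

Eq. (6) now yields

$$
\delta^{-1}\big(E_\xi(y,p)-P_\xi(y)\big)=p+O(\delta).
$$

The remainder is also small in its $p$-derivative. By the contraction principle, $E_\xi(y,p)=P_\xi(y)$ has a unique solution $p(\xi,y)$ in a small fixed ball. The implicit function theorem shows that this solution is smooth and $O(\delta)$.

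Near the boundary of $D_j'$, both $R_j'$ and $\hat a$ vanish. Uniqueness then gives $p=0$ and $a=0$ there.

Let $Y_{\xi,t}(y)$ be the solution of (9) starting from $y$, with these values $p(\xi,y)$ and $a(\xi,y)$. Since $Y_{\xi,t}=\mathrm{id}+O(\delta)$, the entry point can be recovered from the current state. We may therefore define feedbacks on $S_j'$ by

$$
p^*=\beta(t)\,p\big(\xi,Y_{\xi,t}^{-1}y\big),\qquad u^*=U\big(t;a(\xi,Y_{\xi,t}^{-1}y)\big).
$$

They join smoothly to $p^*=0$ and $u^*=\bar u$ outside the sets $S_j'$.

In each $S_j'$, the field

$$
V_3=A(x,y,p^*)+L_*R_0+Bu^*
$$

has flow $Y_{\xi,t}$ and passage map $P_\xi$. Hence (P) and Eq. (8) give $V\sim V_3$.

For $x\in K$ the term $L_*R_0$ vanishes, and near $\mathcal M$ so does $\eta$. What remains is the slave (1) with the coupling

$$
v=\pi\big(Mg(x),\mu^0+\mathsf r_1p^*\big),\qquad u=u^*,
$$

with $u_0$ added to $u$ in case (b). Lemma 2 gives $|u|\le C\delta^{-d}$. The conjugacy is a composition of at most $\nu+3$ maps of the form $\mathrm{id}+O(\delta)$. This proves Theorem 1. ∎

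## 3 Applications

**An exact coupling threshold.** Consider the slave $\dot y=F_2(y)+\epsilon\,\varsigma(v)$, where the convex hull $\mathcal B$ of $\varsigma(\mathcal P)$ has $0$ in its interior. Let the master have no equilibrium in $K$, and define

$$
\epsilon_c=\max_{x\in K}\ \inf\big\{\epsilon>0:\ \dot\Phi(x)-F_2(\Phi(x))\in\epsilon\mathcal B\big\}.
$$

By Theorem 2, $\Phi$ is designable for every $\epsilon>\epsilon_c$ and for no $\epsilon<\epsilon_c$. The coupling function depends on $\epsilon$.

For example, let $v$ be an angle and let $\varsigma(v)$ consist of the first $n$ entries of $(\cos v,\sin v,\cos2v,\sin2v,\dots)$. Every nonzero linear combination of these entries has mean zero and so takes a positive value. Hence $0\in\operatorname{int}\mathcal B$, and one scalar input suffices in every dimension.

**Inputs entering linearly.** For $n\ge2$, take $b_1=\partial_1$ and $b_2=\sum_{j=2}^ny_1^{j-2}\partial_j$. Repeated bracketing of $b_2$ with $b_1$ gives $\mathcal E_{n-2}\equiv\mathbb R^n$. So two inputs make every smooth $\Phi$ designable over an equilibrium-free master, whatever the slave's own dynamics.

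One linear input never suffices for all $\Phi$. In that case $\mathcal C_\infty$ is at most a line, and Theorem 2(ii) applies.

**Lorenz oscillators.** Couple a Lorenz slave through two channels:

$$
\dot y_1=\sigma(y_2-y_1)+u_1,\qquad \dot y_2=(\rho-y_3)y_1-y_2+u_2,\qquad \dot y_3=y_1y_2-\beta y_3+y_1u_2 .
$$

Here $[b_1,b_2]=\partial_3$, so $d=1$. The origin belongs to $\mathcal S$, since the first two linearized equations are fully actuated and the third is $\dot y_3=-\beta y_3$.

Let the master move on the classical Lorenz attractor [20], whose only equilibrium is the hyperbolic origin. By Theorem 3, every continuous $\Phi$ with $\Phi(0)=0$ is designable. This includes the projective relations and the relation $y=(x_1,x_2,x_3^2)$ studied in [6].

**Non-separable constraints.** Suppose a model enforces $\dot\Theta=-\lambda\Theta$ for a constraint $\Theta(x,z)$, and satisfies the hypotheses of Theorem 1. The restricted coupling then enforces exactly the same law for $\Theta(x,\psi_x^{-1}y)$. The motion along the constraint manifold, whether neutral or chaotic, is preserved up to smooth conjugacy.

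## 4 Swarming

The followers in [6] can be given any planar velocity. Consider instead drones that fly at a fixed speed $s$ and control only their heading:

$$
\dot y=s\,(\cos v,\sin v).
$$

Let $\Phi(x)$ be the leader's position minus a prescribed offset. Assume that $F\neq0$ and $|\dot\Phi|<s$ on $K$. No drone can follow $\Phi$ exactly, since its speed is too high.

Choose $0<\kappa<s-\max_K|\dot\Phi|$ and use the model

$$
V=\dot\Phi-\kappa\,\frac{z-\Phi}{\sqrt{1+|z-\Phi|^2}} .
$$

Every tube about the graph of $\Phi$ is forward invariant and satisfies (4). Theorem 1 thus gives a smooth, time-independent heading law for each follower. From any given bounded set of initial positions, the follower converges exponentially to a smooth function of the leader's state. This function lies within $C\delta$ of the assigned place.

Formation flight to arbitrary accuracy is impossible if $|\dot\Phi|>s$ somewhere on $K$, by Theorem 2(ii).

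For unicycles, $b_1=(\cos y_3,\sin y_3,0)$, $b_2=(0,0,1)$ and $G=0$. Here $d=1$ and $\mathcal S$ is empty. Any prescribed position and heading is designable if the leader has no equilibrium in $K$. None is designable otherwise, because the necessity part of Theorem 3 does not use hyperbolicity. If the target requires sideways motion somewhere, the least input amplitude for accuracy $\delta$ is of exact order $1/\delta$.

Periodically varying separations, an extension raised in [6], are covered by adjoining an oscillator to the leader. The enlarged master has no equilibria.

## 5 Discussion and Summary

We have extended the design of generalized synchrony from freely actuated slaves to slaves with bounded, nonlinear or few inputs. For a master without equilibria, the tangency condition is replaced by the inclusion $\dot\Phi\in\operatorname{int}\mathcal C_d(\Phi)$. The target manifold must in general be moved, but by an arbitrarily small amount, and synchrony on the new manifold is exact.

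The manifold is $C^\infty$ for every contraction rate $\lambda$, although weak contraction typically gives non-differentiable synchronization graphs [21].

The amplitude is governed by bracket height. Oscillating feedbacks organized by bracket length $r$, as in [15], have amplitude of order $\delta^{1-r}$ for excursions of size $\delta$. The exponent here satisfies $d\le r-1$, and Theorem 2(ii) shows when it cannot be lowered.

The results are existence theorems, and we report no simulations or experiments. The couplings vary rapidly with $x$ and require the equations and states of both systems. We have not treated velocities on the boundary of $\mathcal C_\infty$, bounded inputs over a master with equilibria, or restricted coupling in both directions.

## Appendix A: Proofs of the lemmas

**Lemma 1.** Near each equilibrium choose linear coordinates $(x_s,x_u)$, with Euclidean norms in which the linearization strictly contracts $x_s$ and strictly expands $x_u$. Let $\mathcal O$ be the union of the sets $\{|x_s|<r_0,\ |x_u|<r_0\}$, with $r_0$ small.

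In the region $|x_s|,|x_u|\le2r_0$, the norm $|x_s|$ decreases at a definite speed wherever $|x_s|\ge r_0$. Likewise $|x_u|$ increases at a definite speed wherever $|x_u|\ge r_0$. Hence every $x\in K\setminus\mathcal O$ has an *escape direction* in time, along which

$$
\operatorname{dist}(\phi_tx,\mathcal O)\ge c|t|\quad\text{for }|t|\le t_0,
$$

with uniform constants $c,t_0>0$. If $\mathcal O$ is empty, take either direction and $c=1$.

Fix $T$ such that $cT>8$ and $T|F|\ge2$ on $K\setminus\mathcal O$. Take a maximal $\delta$-separated set $\{x_j\}$ in $K\setminus\mathcal O$. Let $D_j$ be centred at $x_j$ and orthogonal to $F(x_j)$.

After magnification by $1/\delta$, the boxes are uniformly $C^1$-close to straight cylinders. This gives property 2. A volume count gives property 1, with $\nu$ independent of $\delta$.

Put $\ell=T/(10\nu)$. Choose the $I_j$ one after another, in the range $T\delta/2<|t|<T\delta$ on the escape side of $x_j$.

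The affine function $\langle x-x_j,F(x_j)\rangle/|F(x_j)|^2$ equals $t$ on $Z_j$, up to an error of order $\delta^2$. On an earlier slab that meets $Z_j$, it varies by at most $\ell\delta$, up to a similar error. Each such slab therefore excludes a time interval of length at most $2\ell\delta$.

Fewer than $\nu$ intervals are excluded. What is left has length at least $3\nu\ell\delta$ and consists of at most $\nu$ pieces, so one piece contains an admissible $I_j$.

Finally, each point $\phi_t\xi$ of $S_j$ is within $4\delta$ of $\phi_tx_j$. The latter is at distance at least $cT\delta/2>4\delta$ from $\mathcal O$. This proves property 3. ∎

**Lemma 2.** A *letter* is the flow of some $b_i$ for a given time. A *word* is a sequence of letters, executed from left to right. Its inverse is obtained by reversing the order and the signs.

Let $\mathsf w_{b_i}(a)$ be the flow of $b_i$ for time $a\delta$. Define recursively

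$$
\mathsf w_{[X,Y]}(a)=\big(\mathsf w_X(1)\,\mathsf w_Y(a)\,\mathsf w_X(1)^{-1}\,\mathsf w_Y(a)^{-1}\big)^N .
$$

A bracket of height $j$ thus has at most $(4N)^j$ letters. We claim that:

- $\mathsf w_X(a)=\mathrm{id}+\delta aX+O(\delta^2)$;
- every initial part of this word is $\mathrm{id}+O(\delta)$;
- $\mathsf w_X(0)=\mathrm{id}$.

These statements are clear at height $0$. Assume them for $X$ and $Y$, and let $f_1,f_2$ be the maps of $\mathsf w_X(1)$ and $\mathsf w_Y(a)$. Taylor expansion gives

$$
f_2\circ f_1-f_1\circ f_2=\delta^2a\,(DY\,X-DX\,Y)+O(\delta^3).
$$

One commutator is therefore a map $f=\mathrm{id}+\delta^2Z$ with $Z=a[X,Y]+O(\delta)$. Its iterates satisfy

$$
f^j=\mathrm{id}+\delta^2\sum_{i<j}Z\circ f^i .
$$

For $j\le N$, the discrete Gronwall inequality bounds their derivatives of each order. Hence $f^j=\mathrm{id}+O(\delta)$. Substituting this back gives $f^N=\mathrm{id}+\delta a[X,Y]+O(\delta^2)$.

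Any initial part of the new word is an iterate $f^j$, followed by a bounded number of initial parts of the earlier words or their inverses. It is therefore $\mathrm{id}+O(\delta)$. If $a=0$, then $f_2=\mathrm{id}$ and so $f=\mathrm{id}$. This proves the claim.

Now concatenate the words of the $q$ columns of $\mathbf X$, with parameters $a_1,\dots,a_q$. Divide $I$ into equal slots, one for each of the at most $q(4N)^d$ letters. Execute each letter by a smooth bump in the corresponding input.

Each letter has time of order $\delta$, and each slot has length at least a constant times $\delta^{d+1}$. Thus $U=O(\delta^{-d})$. The last assertion of the lemma is the same construction applied to the fields $\chi b_i$. ∎

**Lemma 3.** Write $L_F$ for differentiation along $F$. Where $F\ne0$, the equations $L_Fg=\dots=L_F^{m+1}g=0$ define a submanifold of jet space of codimension $m+1$, as is clear in flow-box coordinates. By Thom's jet transversality theorem, a generic smooth $g$ satisfies them at no such point.

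For $x\in K'$, put $\gamma(t)=g(\phi_tx)$. Then $\gamma'$ has only finitely many zeros in $[-1,1]$. The measure of $\{t:|\gamma'(t)|\le2\sigma\}$ is upper semicontinuous in $x$, and it decreases to $0$ as $\sigma\downarrow0$. By Dini's theorem the convergence is uniform on $K'$.

Write $f=\partial_\theta f_1$ with $f_1$ periodic. Where $\gamma'\neq0$,

$$
f(M\gamma,t)=\frac1{M\gamma'}\Big(\frac d{dt}f_1(M\gamma,t)-\partial_tf_1\Big).
$$

Insert a cut-off that vanishes for $|\gamma'|\le\sigma$ and equals $1$ for $|\gamma'|\ge2\sigma$. Integration by parts bounds this part of the integral by $C_\sigma\|f\|_{C^1}/M$. The remaining part is at most $\sup|f|$ times the measure above. Choose $\sigma$ small and then $M$ large. ∎

## Appendix B: Proof of Theorem 2(ii)

Let $\mathcal E$ denote $\mathcal E_\infty(y_0)$ in the first case and $\mathcal E_{d-1}(y_0)$ in the second. The set $\operatorname{conv}G(y_0,\mathcal P)+\mathcal E$ is closed and convex. So there are a covector $\omega$ vanishing on $\mathcal E$ and a number $\alpha>0$ with

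$$
\omega\,\dot\Phi(x_0)\ge\max_v\omega\,G(y_0,v)+2\alpha .
$$

We need a function $S$ near $y_0$ with $dS(y_0)=\omega$, such that $dS(b_i)=0$ in the first case and $|dS(b_i)|\le C|y-y_0|^d$ in the second. In the first case the Frobenius theorem provides it.

In the second case, choose a local frame $Y_1,\dots,Y_n$ with levels $l_1\le\dots\le l_n\le d$. For each $j<d$, the fields of level at most $j$ are to span $\mathcal E_j$. Then $[Y_j,Y_p]$ has no component of level above $\max(l_j,l_p)+1$. Use the coordinates

$$
s\mapsto e^{s_1Y_1}\circ\dots\circ e^{s_nY_n}(y_0),
$$

and write $\partial_{s_i}=\sum_k\Gamma_{ki}Y_k$. Put $\varrho=|s|$ and $t_+=\max(t,0)$.

The vector $\partial_{s_i}$ is $Y_i$ transported by flows of fields $Y_j$ with $l_j\le l_i$, each for a time at most $\varrho$. During this transport its frame components obey a linear equation, whose coefficients are the structure functions of the frame. Component $p$ feeds component $k$ only if

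$$
(l_k-l_i)_+\le(l_p-l_i)_++1 .
$$

Divide component $k$ by $\varrho^{(l_k-l_i)_+}$. The coefficients are then at most $C/\varrho$, so Gronwall's inequality gives $|\Gamma_{ki}|\le C\varrho^{(l_k-l_i)_+}$.

The matrix $(\varrho^{l_i-l_k}\Gamma_{ki})$ is therefore bounded. Its determinant equals $\det\Gamma$, which tends to $1$ as $s\to0$, so its inverse is bounded too. Hence

$$
|ds_k(Y_i)|=|(\Gamma^{-1})_{ki}|\le C\varrho^{\,l_k-l_i}.
$$

The $b_i$ are combinations of fields of level $0$, and $\omega$ is a combination of the $ds_k(y_0)$ of level $d$. The same combination of the functions $s_k$ is the required $S$.

Now let $y(t)$ move on the invariant graph over $\phi_tx_0$, and put

$$
\Delta(t)=S(\Phi(\phi_tx_0))-S(y(t)).
$$

For small $t$ we have $|\Delta|\le C_0\delta$. On the interval $0\le t\le4C_0\delta/\alpha$, both curves stay within a constant times $\delta$ of $y_0$. For small $\delta$ it follows that

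$$
\dot\Delta\ge\alpha-C_1\delta^d|u|,
$$

where $C_1=0$ in the first case. Integrating over this interval gives $C_1\delta^d\sup|u|\ge\alpha/2$. This is a contradiction in the first case and the stated bound in the second. ∎

## Appendix C: Proof of Theorem 3

Suppose $\Psi$ is realizable and the master rests at $e$. Then $\Psi(e)$ is an exponentially stable equilibrium of the smooth field $G+Bu(e,\cdot)$. Its Jacobian is Hurwitz, so $\Psi(e)\in\mathcal S$. Passing to uniform limits proves necessity.

For sufficiency, choose $y_e\in\mathcal S$ close to $\Phi(e)$ for each $e$. Choose a smooth $\tilde\Phi$ close to $\Phi$ on $K$ that equals $y_e$ on a ball $\mathcal U_e$ about $e$. Take these balls disjoint.

An affine feedback $u_e$ makes $y_e$ an equilibrium of $G_e=G+Bu_e$ with Hurwitz Jacobian $H_e$. Let $P_e>0$ solve $P_eH_e+H_e^\intercal P_e=-I$. Choose a smooth positive definite matrix $P(x)$ equal to $P_e$ on $\mathcal U_e$. Choose cut-offs $\chi_e(x)\in[0,1]$ that are supported in $\mathcal U_e$ and equal $1$ near $e$.

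With $\zeta=z-\tilde\Phi(x)$, define the model

$$
V=\sum_e\chi_eG_e(z)+\Big(1-\sum_e\chi_e\Big)\big(D\tilde\Phi\,F-\lambda\zeta\big),
$$

and put $\Lambda=\zeta^\intercal P(x)\zeta$. For $x\in\mathcal U_e$ and small $\zeta$,

$$
\dot\Lambda\le-\tfrac12\chi_e|\zeta|^2-2\lambda(1-\chi_e)\Lambda .
$$

Elsewhere on $K$, $\dot\Lambda=\zeta^\intercal(L_FP)\zeta-2\lambda\Lambda$. For large $\lambda$ we therefore have $\dot\Lambda\le-c\Lambda$, with $c>0$, on a small tube $\mathcal M=\{x\in K,\ \Lambda\le\Lambda_0\}$.

Theorem 1(b) applies to this model. It shows that $x\mapsto\psi_x(\tilde\Phi(x))$ is realizable, and this map can be made arbitrarily close to $\Phi$. ∎
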